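\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Zt}{\mathbb{Z}/2}
\newcommand{\ep}{\epsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Linking Numbers and Quadruple Points]
{Linking Numbers \\ and Quadruple Points of Regular Homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the following theorem of Nowik. If $i$ is a generic
immersion in $\R^3$ of a closed orientable surface $F$ of genus $n$, and $h$ is
a diffeomorphism of $F$, then the number of quadruple points of a generic
regular homotopy from $i$ to $i\circ h$ is congruent mod 2 to
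$$\rank(h_*-Id)+(n+1)\ep(h).$$
Here $h_*$ acts on $H_1(F,\Zt)$, and $\ep(h)$ is 1 if $h$ reverses orientation
and 0 otherwise. The proof is one computation of intersection numbers in
$F\times F$, valid for all $n$, $i$ and $h$.
\end{abstract}

\maketitle

\section{Introduction}\label{INT}

A generic regular homotopy $H_t$ of a closed surface $F$ in $\R^3$ has finitely
many quadruple points. Write $q(H_t)\in\Zt$ for their number mod 2. Nowik showed
in \cite{N1} that $q(H_t)$ is a function $Q(H_0,H_1)$ of the two ends alone. In
\cite{N2} he computed $Q(i,i\circ h)$ for $F$ orientable and $h$ a
diffeomorphism of $F$. The case of the sphere is the theorem of Max and Banchoff
\cite{MB} on eversions, of which Hughes \cite{H} gave a short proof.

The proof in \cite{N2} rests on the classification of immersions up to regular
homotopy. It finds generators for the group of admissible $h$, constructs
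regular homotopies for them in genus 0 and 1, and continues by induction on the
genus. Here we prove the same formula (Theorem \ref{main}) by working directly
with the given regular homotopy. We need no classification of immersions, no
generators and no explicit homotopies, and we do not assume the results of
\cite{MB} or \cite{N1}. Beyond textbook topology, the one result we quote is
Whitney's congruence for surfaces in $\R^4$.

The closest earlier work is \cite{N3}. There Nowik closes up the track of $H_t$
to an immersion of the mapping torus of $h$ in $\R^4$, and applies the theorem
that the number of quadruple points of such an immersion has the parity of the
Euler characteristic of its double point surface. He thereby counts
self-tangencies, taking the formula of \cite{N2} as known. We borrow this
construction and use it in the opposite direction. Our contribution is a direct
computation of that Euler characteristic mod 2, by means of a Seifert form for
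immersed surfaces.

The paper is arranged as follows. Sections \ref{A} and \ref{B} give short proofs
of two known results: an expression for $\rank(T-Id)$ mod 2 in terms of a
bilinear form (Proposition \ref{dickson}), and the theorem on the double point
surface just mentioned (Proposition \ref{euler}). Section \ref{C} contains two
lemmas on the space of pairs of points of $F$. The formula is proved in Section
\ref{D}.

Throughout, chains, homology, cohomology and intersection numbers have
coefficients in $\Zt$, and chains are taken in general position.

\section{Bilinear Forms over $\Zt$}\label{A}

Let $V$ be a vector space over $\Zt$ with a non-degenerate alternating form
$x\cdot y$ and a symplectic basis $a_1,b_1,\dots,a_n,b_n$. The sum in the next
proposition is the classical Dickson invariant of $T$ (see \cite{Di}), whose
relation to the rank is well known (see \cite{Dy}). The proof uses the form that
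Wall \cite{Wa} attached to an isometry.

\begin{prop}\label{dickson}
Let $L$ be a bilinear form on $V$ with $L(x,y)+L(y,x)=x\cdot y$, and let
$T:V\to V$ be a linear map with $L(Tx,Tx)=L(x,x)$ for all $x$. Then
$$\sum_k\big(L(a_k,b_k)+L(Ta_k,Tb_k)\big)=\rank(T-Id)\bmod 2.$$
\end{prop}

\begin{proof}
The function $g(x)=L(x,x)$ satisfies $g(x+y)=g(x)+g(y)+x\cdot y$, so $T$
preserves $x\cdot y$. For any linear map $R:V\to V$ and any symplectic basis,
\begin{equation}\label{trace}
\tr R=\sum_k(Ra_k\cdot b_k+Rb_k\cdot a_k).
\end{equation}
An alternating form $A$ is the sum of a bilinear form and its transpose, so
$A(x,y)=Rx\cdot y+Ry\cdot x$ for some $R$. By \eqref{trace},
$\sum_kA(a_k,b_k)=\tr R=\sum_kA(Ta_k,Tb_k)$. Hence we may add any alternating
form to $L$ without changing the hypotheses or the sum to be computed.

Put $N=T-Id$. From $x\cdot Ny=(T^{-1}x+x)\cdot y$ we get
$\ker N=(\im N)^\bot$, so $(Nx,Ny)\mapsto x\cdot Ny$ is a well defined bilinear
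form on $\im N$. It differs from the restriction of $L$ by an alternating form,
because $x\cdot Nx=x\cdot Tx=g(Nx)$. Extending this alternating form to $V$ and
adding it to $L$, we may assume
\begin{equation}\label{wall}
L(Nx,Ny)=x\cdot Ny\quad\text{for all }x,y.
\end{equation}
Then
$$L(x,y)+L(Tx,Ty)=L(Nx,y)+L(x,Ny)+x\cdot Ny=L(Nx,y)+L(Ny,x).$$
Write $L(x,y)=Px\cdot y$. By \eqref{trace} our sum is $\tr(PN)$. Now
\eqref{wall} says that $PNx+x\in(\im N)^\bot=\ker N$, that is, $NPN=N$. So $PN$
is a projection of the same rank as $N$, and its trace is $\rank N\bmod 2$.
\end{proof}

\section{The Double Point Surface of a 3-Manifold in $\R^4$}\label{B}

The following is Whitney's congruence \cite{Wh}. For the version with double
points see \cite[Proposition 1]{KS}.

\begin{thm}[Whitney]\label{whitney}
If a self-transverse immersion in $\R^4$ of a closed surface $W$, orientable or
not, has $d$ double points and normal Euler number $e\in\mathbb{Z}$, then
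$e+2d\equiv2\chi(W)\pmod 4$.
\end{thm}

Let $f:M\to\R^4$ be a self-transverse immersion of a closed 3-manifold,
orientable or not. Its \emph{double point surface} is the closed surface $W$ of
unordered pairs $\{x,y\}$ with $x\neq y$ and $f(x)=f(y)$. The next result goes
back to Freedman \cite{F}, who already drew on \cite{Wh}, and to Eccles
\cite{E}; see also \cite{A} and \cite[Proposition 4.2]{AE}. The product of three
determinants in the proof is the one whose sign is the linking number of three
skew lines \cite{VD}.

\begin{prop}\label{euler}
The number of quadruple points of $f$ is congruent to $\chi(W)$ mod 2.
\end{prop}

\begin{proof}
Let $j:W\to\R^4$ be the immersion $\{x,y\}\mapsto f(x)$. Its normal plane at
$\{x,y\}$ is the direct sum of the normal lines of $f$ at $x$ and $y$. So its
normal bundle becomes trivial on the finite cover of $W$ obtained by ordering
and orienting these lines. Passing to a cover multiplies the Euler number by the
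degree, so $e=0$. Perturb $j$ to $j+\eta\xi$, with $\xi:W\to\R^4$ generic and
$\eta>0$ small. By Theorem \ref{whitney}, the number $d$ of double points of the
result is congruent to $\chi(W)$ mod 2. We now count these points.

Two different pairs with the same image under $j$ are either disjoint or have
one point in common. Disjoint pairs come from quadruple points of $f$. Each
quadruple point can be split into two pairs in three ways. The corresponding
three intersections of sheets of $W$ are transverse, so they contribute 3 to
$d$. It remains to show that overlapping pairs contribute an even number.

These occur along the closed 1-manifold $K$ of unordered triples of distinct
points with a common image. Orient $K$, and let $v$ be its unit tangent vector
in $\R^4$. Along a short arc of $K$, three sheets $W_1,W_2,W_3$ of $W$ meet. Let
$u_a$ be a unit vector field along the arc, tangent to $W_a$ and orthogonal to
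$v$, and let $\xi_a=\xi|_{W_a}$. The vectors $v,u_1,u_2,u_3$ are independent.
Define functions on the arc by
$$\delta_{ab}=\delta_{ba}=\det(v,u_a,u_b,\xi_a-\xi_b)\qquad(a\neq b).$$
Their zeros are simple, since $\xi$ is generic. Take local coordinates in which
$W_a=\{(*,*,0,0)\}$ and $W_b=\{(*,0,*,0)\}$. After the perturbation, the first
three coordinates of these two sheets still agree along an arc. Along it, the
difference of their fourth coordinates, divided by $\eta$, tends in $C^1$ to a
nowhere zero multiple of $\delta_{ab}$ as $\eta\to0$. So the perturbed sheets
meet once for each zero of $\delta_{ab}$.

The product $\delta_{12}\delta_{23}\delta_{31}$ is unchanged when the sheets are
renumbered or some $u_a$ is replaced by $-u_a$. It is therefore a real valued
function on all of $K$. Since $K$ is a union of circles, it has an even number
of zeros, counted with multiplicity.
\end{proof}

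\section{Pairs of Points on a Surface}\label{C}

From now on $F$ is a closed connected oriented surface of genus $n$, and
$p\in F$. Let $\Delta\subset F\times F$ be the diagonal, let $\tau(x,y)=(y,x)$,
and put
$$X=(F\times F)-\Delta,\qquad C=X/\tau.$$
Let $w\in H^1(C)$ be the class of the double cover $X\to C$. For a chain $c$ in
$C$, we write $\wt c$ for its full preimage in $X$, and regard it also as a chain
in $F\times F$. Note that $(F\times p)\cdot\Delta=1$, and that
$(u\times v)\cdot\Delta=u\cdot v$ for $u,v\in H_1(F)$.

Identify $F$ with the double $F^+\cup F^-$ of a planar disc with $n$ holes. Let
$b_k$ be the boundary of the $k$th hole. Join the holes to the outer boundary by
disjoint arcs, and let $a_k$ be the double of the $k$th arc. This gives a
symplectic basis of $H_1(F)$. Put
$$\zeta=F\times p+\sum_k a_k\times b_k\in H_2(F\times F),
\qquad\text{so that}\qquad \zeta\cdot\Delta=n+1.$$

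\begin{lemma}\label{w2}
For any 2-cycle $\Sigma$ in $C$:
\begin{enumerate}
\item $w^2(\Sigma)=\wt\Sigma\cdot\zeta$.
\item $\wt\Sigma\cdot(u\times u)=0$ for all $u\in H_1(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\pi:F\to\R^2$ be the projection onto the planar domain, and let
$\lambda$ be the line bundle on $C$ with $w_1(\lambda)=w$. The map
$\pi(x)-\pi(y)$ on $X$ changes sign under $\tau$, so it is a section of
$\lambda\oplus\lambda$. It vanishes, transversally, exactly when $x$ and $y$ are
corresponding interior points of the two halves of $F$. Its zero set is
therefore dual to $w_2(\lambda\oplus\lambda)=w^2$. Each zero has exactly one
lift $(x,y)$ with $x\in F^+$. These lifts form $G\cap X$, where $G$ is the graph
of the map $r:F\to F$ that fixes $F^-$ and folds $F^+$ onto it. Hence
$w^2(\Sigma)=\wt\Sigma\cdot G$. In homology we have $G=(Id\times r)_*\Delta$ and
$$\Delta=F\times p+p\times F+\sum_k(a_k\times b_k+b_k\times a_k).$$
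Since $r_*$ kills $F$ and the $a_k$ and fixes $p$ and the $b_k$, the class of
$G$ is $\zeta$.

(2) Represent $u$ by an embedded closed 1-manifold $c$. Then $(c\times c)\cap X$
is the full preimage of a surface in $C$, so $\tau$ pairs off its intersection
points with $\wt\Sigma$.
\end{proof}

\begin{lemma}\label{bounds}
Let $D\subset C$ be a closed 1-manifold over which the cover $X\to C$ is
trivial. If $\wt D$ bounds in $F\times F$, then $D$ bounds in $C$.
\end{lemma}

\begin{proof}
Write $\wt D=D'+\tau D'$ with $D'$ a lift of $D$, and let $u\times p+p\times v$
be the class of $D'$ in $H_1(F\times F)$. Since $\wt D$ bounds, $u=v$. Represent
$u$ by a cycle $c$ missing $p$. The map
$H_2(F\times F)\to H_2(F\times F,X)\cong\Zt$ is intersection with $\Delta$ and
is onto, so $H_1(X)\to H_1(F\times F)$ is injective. Thus $D'$ is homologous in
$X$ to $c\times p+p\times c$, and these two terms cancel when projected to $C$.
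\end{proof}

\section{The Number of Quadruple Points}\label{D}

For a diffeomorphism $h$ of $F$, let $h_*$ be its action on $H_1(F)$. Let
$\ep(h)=0$ if $h$ preserves orientation and $\ep(h)=1$ otherwise.

\begin{thm}[Nowik]\label{main}
Let $i:F\to\R^3$ be a generic immersion and $h:F\to F$ a diffeomorphism such
that $i\circ h$ is regularly homotopic to $i$. Then every generic regular
homotopy $H_t$, $t\in I=[0,1]$, from $i$ to $i\circ h$ satisfies
$$q(H_t)=\big(\rank(h_*-Id)+(n+1)\ep(h)\big)\bmod 2.$$
\end{thm}

All we use of genericity is that $i$ and the track $(x,t)\mapsto(H_t(x),t)$ are
self-transverse. After reparametrizing $t$, we may assume that $H_t$ is
stationary near $t=0$ and $t=1$. The letter $h$ will also denote the maps
induced by $h\times h$ on $F\times F$, $X$ and $C$.

\subsection{A cycle of double points}

The map $\phi(x,y,t)=H_t(x)-H_t(y)$ on $X\times I$ is transverse to $0$. Its
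zero set is a compact surface $\wt E$, which double covers a surface
$E\subset C\times I$. We have
$$\partial E=D\times0+h^{-1}D\times1,$$
where $D=\{\{x,y\}\in C: i(x)=i(y)\}$. As regular preimages, $\wt E$ and $\wt D$
are oriented. Since $\tau$ preserves the orientation of $F\times F$ and changes
$\phi$ to $-\phi$, it \emph{reverses the orientations of $\wt E$ and $\wt D$}.
An orientation reversing diffeomorphism of a circle has a fixed point, so $\tau$
preserves no component of $\wt D$. Thus the cover $\wt D\to D$ is trivial.

The formula for $\phi$ also vanishes on $\Delta$. We remove these zeros by a
push in the normal direction. Let $\nu_t$ be the unit normal field of $H_t$
given by the orientation of $F$. Short chords are nearly tangent, so $\Delta$
has an open neighborhood $U$ such that $H_t(x)-H_t(y)$ and $\nu_t(x)+\nu_t(y)$
are linearly independent for all $(x,y)\in U-\Delta$ and all $t$. Choose a
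smooth $\tau$-invariant function $\beta$ on $F\times F$, equal to 1 on $\Delta$,
with both $\beta$ and $\beta\circ h$ supported in $U$. Put
$\beta_t=(1-t)\beta+t\,\beta\circ h$, and define $\Phi^s_t:F\times F\to\R^3$ by
$$\Phi^s_t(x,y)=H_t(x)-H_t(y)+s\,\beta_t(x,y)\big(\nu_t(x)+\nu_t(y)\big),
\qquad -1\le s\le1.$$
We write $\Phi^\pm_t$ for $\Phi^{\pm1}_t$. For $s\neq0$ there are no zeros in
$U$. So the zero set of $\Phi^\pm$ in $F\times F\times I$ is exactly $\wt E$,
and $\Phi^\pm=\phi$ near it. From the definition, and from
$\nu_1=(-1)^{\ep(h)}\nu_0\circ h$, we get
\begin{equation}\label{sym}
\Phi^+_0\circ\tau=-\Phi^-_0,\qquad
\Phi^+_1=\Phi^\sigma_0\circ h\quad\text{where }\sigma=(-1)^{\ep(h)}.
\end{equation}

The preimage under $\Phi^+_0$ of a generic ray from $0$ has boundary $\wt D$. So
by Lemma \ref{bounds} there is a 2-chain $S$ in $C$ with $\partial S=D$. Let
$\Sigma$ be the projection to $C$ of the 2-cycle
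$$\Sigma'=E+S\times0+h^{-1}S\times1\quad\text{in }C\times I.$$

\begin{lemma}\label{qw}
$q(H_t)=w^2(\Sigma)$.
\end{lemma}

\begin{proof}
For $Y=F,X,C$ let $Y_h$ be the mapping torus $Y\times I/(y,1)\sim(hy,0)$. The
track of $H_t$ defines a self-transverse immersion of $F_h$ in $\R^3\times S^1$,
which we embed in $\R^4$. Its quadruple points are those of $H_t$, and its
double point surface $W$ is the image of $E$ in $C_h$.

Since $h\times h$ always preserves the orientation of $F\times F$, the
orientation of $\wt E$ descends to its image in $X_h$, where it is reversed by
$\tau$. So $X_h\to C_h$ restricts to the orientation cover of $W$, and the class
$\hat w\in H^1(C_h)$ of this cover restricts to $w_1(W)$. By Proposition
\ref{euler}, we have mod 2
$$q(H_t)=\chi(W)=w_1(W)^2[W]=\hat w^2[W].$$
The quotient map $C\times I\to C_h$ takes $\Sigma'$ to $W$, since the two copies
of $S$ cancel, and it pulls $\hat w$ back to $w$. Hence
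$\hat w^2[W]=w^2(\Sigma)$.
\end{proof}

\subsection{A Seifert form}

Let $\Phi$ be a map from a manifold to $\R^3$, transverse to $0$. For a 2-cycle
$z$ missing its zeros, let $\deg(\Phi,z)$ be the class of $\Phi(z)$ in
$H_2(\R^3-0)=\Zt$. We will use the standard count of zeros:
\begin{equation}\label{count}
\deg(\Phi,\partial c)=c\cdot\Phi^{-1}(0)\quad\text{for a 3-chain }c.
\end{equation}
For a 2-cycle $z$ in $F\times F$, which by general position misses the curve
$\wt D$, put
$$\ell^\pm(z)=\deg(\Phi^\pm_0,z)+z\cdot\wt S.$$
If $z=\partial c$, then both terms equal $c\cdot\wt D$. So $\ell^+$ and $\ell^-$
are linear functions on $H_2(F\times F)$. We write $\ell=\ell^+$.

\begin{lemma}\label{link}
For every $z\in H_2(F\times F)$:
\begin{enumerate}
\item $\ell(\tau z)=\ell^-(z)=\ell(z)+z\cdot\Delta$.
\item $\wt\Sigma\cdot z=\ell(z)+\ell(hz)+\ep(h)\,z\cdot\Delta$.
\end{enumerate}
\end{lemma}

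\begin{proof}
(1) The first equality follows from \eqref{sym} and $\tau\wt S=\wt S$. For the
second, regard $\Phi^s_0$ as a map on $F\times F\times[-1,1]$. Its zero set is
$(\wt D\times[-1,1])\cup(\Delta\times0)$. It is transverse to $0$ along
$\Delta\times0$ as well, since there the derivatives in $x$ span the tangent
plane of $i$, and the derivative in $s$ is $2\nu_0$. Applying \eqref{count} to
$z\times[-1,1]$ gives $\deg(\Phi^+_0,z)+\deg(\Phi^-_0,z)=z\cdot\Delta$.

(2) Apply \eqref{count} to $\Phi^+$ on $z\times I$, and then use \eqref{sym}:
\begin{align*}
\wt\Sigma\cdot z&=(z\times I)\cdot\wt E+z\cdot\wt S+z\cdot h^{-1}\wt S\\
&=\deg(\Phi^+_0,z)+\deg(\Phi^\sigma_0,hz)+z\cdot\wt S+hz\cdot\wt S\\
&=\ell(z)+\ell^\sigma(hz).
\end{align*}
By part (1), $\ell^\sigma(hz)=\ell(hz)+\ep(h)\,hz\cdot\Delta$. Finally
$hz\cdot\Delta=z\cdot\Delta$, since $h\Delta=\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
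Define a bilinear form on $H_1(F)$ by $L(u,v)=\ell(u\times v)$. Lemma
\ref{link}(1) gives $L(u,v)+L(v,u)=u\cdot v$. Lemma \ref{link}(2) with
$z=u\times u$, together with Lemma \ref{w2}(2) and $u\cdot u=0$, gives
$L(h_*u,h_*u)=L(u,u)$. So Proposition \ref{dickson} applies to $L$ and $T=h_*$.
Recall that $\zeta\cdot\Delta=n+1$, and note that $h$ fixes the class
$F\times p$. By Lemmas \ref{qw}, \ref{w2}(1) and \ref{link}(2), we have mod 2
\begin{align*}
q(H_t)=\wt\Sigma\cdot\zeta
&=\ell(\zeta)+\ell(h\zeta)+(n+1)\ep(h)\\
&=\sum_k\big(L(a_k,b_k)+L(h_*a_k,h_*b_k)\big)+(n+1)\ep(h)\\
&=\rank(h_*-Id)+(n+1)\ep(h).\qedhere
\end{align*}
\end{proof}

\begin{remark}
1. If $i$ is an embedding we may take $S=0$. Then $L(u,v)$ is the linking number
of $i(v)$ with a normal push-off of $i(u)$, the usual Seifert form mod 2.

2. The case $h=Id$ says that a closed generic regular homotopy has an even
number of quadruple points. This recovers, for connected orientable $F$, the
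result of \cite{N1} that $Q$ is well defined. The case $n=0$, $\ep(h)=1$ is the
theorem of \cite{MB}.
\end{remark}

\end{document}
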